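\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist{itemsep=1pt}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rd}[2]{\lfloor #1\rfloor_{#2}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\qp}{qp}
\DeclareMathOperator{\step}{step}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\coNP}{\textsf{coNP}}
\newcommand{\pb}{\textup{\textsc{RingLive}}}
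\newcommand{\idea}{\noindent\emph{Idea.} }

\title{Liveness in token-conserving ring Petri nets:\\ tight bounds on the size and the number of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Best, Devillers, Jan\v{c}ar and O\v{s}\v{t}\'adal proved that liveness of token-conserving ring Petri nets is
\coNP-complete. Their reduction encodes a 3-CNF formula with $k$ variables by more than $k$ distinct weights of size
$O(k^3\log^3k)$. We determine how large and how many the weights have to be. First, \emph{every} set $A$ of weights
encodes arbitrary Boolean formulas with $\lfloor\log_2\lcm(A)\rfloor$ variables, and there is a converse reduction
with the same number of variables. In particular, weights up to $(\ln2+o(1))k$ suffice. Second,
$\lceil\log_2k\rceil+4$ distinct weights suffice, so liveness is \coNP-complete for token-conserving rings with $n$
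places and at most $\log_2n$ distinct weights. With $d$ distinct weights, liveness is decidable in polynomial time
with exponent $O(d2^d)$. The constant $\ln2$ and the order $d2^d$ are optimal unless formula satisfiability can be
decided exponentially faster than by exhaustive search. Finally, constant weights suffice for hardness as soon as
tokens need only be conserved up to a factor $1+\varepsilon$.
\end{abstract}

\section{Introduction}

A ring net is a weighted T-system (a synchronous dataflow graph) that consists of one circuit. It is
token-conserving if no transition changes the number of tokens. The complexity of liveness in these nets was settled
by Best, Devillers, Jan\v{c}ar and O\v{s}\v{t}\'adal~\cite[Thm.~4.6]{BDJO}: the problem is \coNP-complete, even for
token-conserving rings with $n$ places and weights $O(n^{3/2}\log^3n)$. Their proof turns a 3-CNF formula with $k$
variables into a ring with more than $k$ distinct weights, of size $O(k^3\log^3k)$. A ring can be lengthened without
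affecting liveness, so we measure the weights against $k$ rather than $n$.

The natural algorithm for a token-conserving ring examines one period of its behaviour. Its running time is
essentially the least common multiple $L$ of the weights. This paper shows that, for weights in unary, $L$ is the
right measure of difficulty for every set of weights. For weights in binary a second measure appears, the number of
distinct weights, and we determine its effect as well.

\paragraph{Main result.}
A marked ring \emph{encodes} a Boolean formula if it is live exactly when the formula is unsatisfiable, and no place
initially holds more tokens than its output transition consumes.
\begin{itemize}[leftmargin=1.4em]
\item \textbf{Theorem~\ref{thm:main}.} A formula with $k\geq7$ variables can be encoded in polynomial time by a
token-conserving ring with weights at most $(\ln2+o(1))k$, and by one with at most $\lceil\log_2k\rceil+4$ distinct
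weights. In between, for every $W\geq k$, it can be encoded with $O(k/\log W+\log k)$ distinct weights, all at
most~$W$.
\item \textbf{Propositions~\ref{prop:any} and~\ref{prop:period}.} For every set $A$ of weights, given in unary,
token-conserving rings over $A$ encode all formulas with $\lfloor\log_2\lcm(A)\rfloor$ variables. Conversely, their
non-liveness reduces in quasi-polynomial time to satisfiability with that many variables.
\item \textbf{Theorem~\ref{thm:algo}.} Liveness of token-conserving rings with $d$ distinct weights is decidable in
polynomial time with exponent $O(d2^d)$. The same holds for all weighted T-systems with a given positive T-invariant
that takes $d$ distinct values.
\end{itemize}
The upper and lower bounds match (Corollary~\ref{cor:opt} and Remark~\ref{rem:opt}). Without any hypothesis, and up
to quasi-polynomial factors, liveness can be decided in time $L^\gamma$ iff satisfiability can be decided in time
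$2^{\gamma k}$. For explicit lower bounds we use the following hypothesis.
\begin{quote}
(H)\quad There is no $\varepsilon>0$ such that satisfiability of formulas of size $s$ with $k$ variables is decidable
in time $2^{(1-\varepsilon)k}s^{O(1)}$.
\end{quote}
It follows from the corresponding hypothesis for CNF formulas of unbounded clause width, which remains open after the
recent subexponential algorithms for 3-SAT~\cite[Sect.~1.2]{MIT}. In view of those algorithms, it matters that our
reductions accept arbitrary formulas.

\paragraph{Almost token-conserving rings.}
For token-conserving rings with bounded weights, $L$ is bounded and liveness is easy. This depends on conservation
being exact. For every $\varepsilon>0$, liveness is \coNP-complete for rings with three fixed weights in which the
total number of tokens can never change by more than a factor $1+\varepsilon$ (Theorem~\ref{thm:almost}).

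\paragraph{Earlier work used here.}
Our elementary residue test, Lemma~\ref{lem:probe}(d), is essentially the pair of test and buffer places
of~\cite{BDJO}. Storing truth values in residues is due to Stockmeyer and Meyer~\cite{SM}. Evaluating a formula by
non-crossing paths, in width proportional to its depth, is known from work on grid graphs~\cite{BLMS,ABCDR};
Lemma~\ref{lem:formula} adapts this idea to rings. Non-liveness is a monotone integer program with two variables per
inequality, a class shown to be \NP-complete by Lagarias~\cite{Lag}. Bria\'nski et al.~\cite{BLPPR} proved hardness
of path-like integer programs with constant coefficients by reading the digits of a number and then restoring it.
Section~\ref{sec:almost} follows a similar plan.

\paragraph{Organisation.}
Section~\ref{sec:prelim} collects definitions and cited facts. Section~\ref{sec:upper} expresses liveness by
roundings and derives the upper bounds. The reductions and the main result are in Section~\ref{sec:lower}, almost
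token-conserving rings in Section~\ref{sec:almost}, and open points in Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
For integers $x$ and $a\geq1$, put $\rd xa=a\lfloor x/a\rfloor$ and $x\bmod a=x-\rd xa$. The bracket $[P]$ is $1$ if
$P$ holds and $0$ otherwise. We write $\qp(x)$ for $2^{(\log x)^{O(1)}}$ and $L_W$ for $\lcm(1,2,\dots,W)$. The
prime number theorem gives $L_W=e^{(1+o(1))W}$. Moreover $L_W\leq4^W$ for all $W$~\cite{Han}, and $L_W\geq2^W$ for
$W\geq7$~\cite{Nair}.

\paragraph{Nets.}
In a \emph{weighted T-system}, each place has one incoming arc, from its input transition, and one outgoing arc, to
its output transition. Arcs have positive integer weights. A marking $M$ puts $M(p)\in\N$ tokens on each place $p$.
A transition may fire if each of its input places holds at least the weight of the connecting arc. It then removes
these tokens and adds to each output place the weight of the arc leading there. A marked system is \emph{live} if,
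from every reachable marking, every transition can eventually fire. A \emph{T-invariant} is a vector of firing
counts whose total effect on each place is zero.

A \emph{ring} has places $p_1,\dots,p_n$ and transitions $t_1,\dots,t_n$, with indices modulo $n$, where $t_i$ takes
$a_i$ tokens from $p_i$ and puts $b_i$ tokens on $p_{i+1}$. It is \emph{token-conserving} if $a_i=b_i$ for all $i$.
\pb{} is the liveness problem for marked rings. Numbers are in binary, and $m$ denotes the size of an instance. We
use three facts, proved in~\cite[Lemma~3.3, Prop.~3.5, Lemma~4.8]{BDJO} and attributed there, in essence, to Hujsa,
Berthomieu, Dal~Zilio and Le~Botlan.
\begin{enumerate}[label=(F\arabic*)]
\item A marked ring is live iff it has an infinite firing sequence, iff no $Y\in\N^n$ satisfies
$M(p_i)+b_{i-1}Y_{i-1}-a_iY_i<a_i$ for all $i$.
\item \pb{} is in \coNP.
\item A marked weighted T-system is live iff the marked rings formed by its elementary circuits are all live.
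\end{enumerate}

\paragraph{Formulas and integer programs.}
A \emph{formula} is built from literals and constants by binary $\wedge$ and $\vee$. Its \emph{size} $s$ is its
number of leaves. If it has $k$ variables, we assume $s\geq\max(k,2)$. An equivalent formula of depth $O(\log s)$ can
be computed in polynomial time~\cite{Spira}. Each bit of the sum of $v$ numbers with $v$ bits has a formula of depth
$O(\log v)$, computable in time polynomial in $v$ (carry-save addition; see~\cite{Vol}). A system of linear
inequalities in $D$ integer unknowns can be solved, or found unsolvable, in time $D^{O(D)}$ times a polynomial in
its size~\cite{Kan}.

\section{Rounding chains and the upper bounds}\label{sec:upper}

A \emph{chain} is a sequence of translations $x\mapsto x+c$, with $c\in\Z$, and roundings $x\mapsto\rd xa$. The
numbers $a$ are its \emph{weights}, and the number of roundings is its \emph{length}. We use the same letter for a
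chain and for the non-decreasing map $\Z\to\Z$ that it computes. A chain $f$ that ends with a rounding has the form
\begin{equation}\label{eq:chain}
x_0=x,\qquad x_i=\rd{x_{i-1}+c_i}{a_i}\quad(1\leq i\leq n),\qquad f(x)=x_n.
\end{equation}
The \emph{chain of} a token-conserving marked ring is~\eqref{eq:chain} with $c_i=M(p_i)$.

\begin{lemma}[characterisation]\label{lem:char}
A token-conserving marked ring is live iff its chain $f$ satisfies $f(x)>x$ for all $x\in a_n\Z$.
\end{lemma}
\begin{proof}
With $y_i=a_iY_i$, the inequalities in (F1) say that $\rd{y_{i-1}+c_i}{a_i}\leq y_i$, where $y_0=y_n$. If they hold,
then $f(y_0)\leq y_0$ by monotonicity. Conversely, if $f(x)\leq x$ with $x\in a_n\Z$, they hold for $y_0=y_n=x$ and
$y_i=x_i$ ($0<i<n$). Adding a large common multiple of the weights to all $y_i$ makes them non-negative.
\end{proof}

A chain $g$ \emph{realises} a map $F\colon\Z\to\Z$ \emph{at scale} $Q$ if $g(Qz)=QF(z)$ for all $z$. At a fixed
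scale, translations are realised by translations, and compositions by concatenation. The next lemma allows us to use
negative constants freely.

\begin{lemma}[from chains to rings]\label{lem:ring}
Let a chain $g$ with weights at most $2Q$ realise $F$ at scale $Q$. One can compute in polynomial time a
token-conserving marked ring with $M(p_i)\leq a_i$ for all $i$ that is live iff $F(z)>z$ for all $z$. Its sequence
of weights is that of $g$, followed by one or more copies of $Q$.
\end{lemma}
\begin{proof}
Append a rounding with weight $Q$, so that $g$ has the form~\eqref{eq:chain} with $a_n=Q$. Let $x_i^0$ be the
intermediate values for $x=0$, and put $c_i'=x^0_{i-1}+c_i-x_i^0$. Then $0\leq c_i'<a_i$. By induction, the chain
$g'$ with the constants $c'_i$ has the intermediate values $x_i-x_i^0$. Hence $g=g'+QF(0)$.

We have $g'(0)=0$ and $g'(x)>x-2nQ$. So the statement ``$g'(x)+vQ>x$ for all $x\in Q\Z$'' is false for $v\leq0$ and
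true for $v\geq2n$. Its truth value for $v=F(0)$ is therefore the same as for the integer $v\in[0,2n]$ nearest to
$F(0)$. For this $v$, take the ring with weights $a_i$ and token numbers $c_i'$, extended by $v$ places with weight
$Q$ and $Q$ tokens each. Its chain is $g'+vQ$, and Lemma~\ref{lem:char} applies.
\end{proof}

\begin{proposition}[one period]\label{prop:period}
Let $A$ be a finite set of positive integers, $W=\max A$ and $L=\lcm(A)$. Consider a token-conserving marked ring
with weights in $A$.
\begin{enumerate}
\item Its liveness can be decided in time $L\,m^{O(1)}$.
\item In time $\qp(m+W)$ one can compute a formula with at most $\log_2L$ variables that is satisfiable iff the ring
is not live.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that all members of $A$ occur and that $a_n=W$. Since $f(x+L)=f(x)+L$, it suffices to test $f(Wz)>Wz$
for $0\leq z<L/W$. This proves (a), and also (b) if $W=1$.

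Let $W\geq2$ and $k=\lfloor\log_2L\rfloor$, so that $L/W\leq2^k$ and $k\leq2W$. For a $k$-bit number $z$ and $x=Wz$,
the \emph{loss} $x+c_1+\dots+c_i-x_i$ lies in $[0,nW]$. It is determined by the preceding loss and by $z\bmod a_i$,
and this residue can be computed in one pass over the bits of $z$. Thus $f(x)\leq x$ is decided by a branching
program with $(nW)^{O(1)}$ nodes, each recording $i$, a loss, a bit position and a partial residue. As in Savitch's
theorem~\cite{Sav}, express reachability within $2^j$ steps as a disjunction over the midpoint of the path. This
gives a formula of size $(nW)^{O(\log(nW))}$ in the bits of $z$.
\end{proof}

With binary weights, $L$ can be exponential in $m$ even if only two weights occur. The next bound does not depend on
$L$. A token-conserving ring has the T-invariant $(L/a_i)_i$, so for these rings $d$ below is the number of distinct
weights.

\begin{theorem}[few distinct weights]\label{thm:algo}
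Let a marked weighted T-system with $n\geq2$ nodes be given, together with a positive T-invariant $\tau$ that takes
$d$ distinct values. Its liveness can be decided in time $n^{O(d2^d)}m^{O(1)}$.
\end{theorem}

\idea Up to a constant from a short list, every intermediate value of a chain is obtained by rounding $x$ along a
decreasing sequence of weights. There are fewer than $2^d$ such sequences.

\begin{proof}
\emph{Normalisation} (as in~\cite{MMK}). Multiplying the tokens and both arc weights of a place by a positive integer
does not change the firing sequences. For a place $p$, the product of $\tau(t)$ and the weight of the arc between $p$
and $t$ is the same number $w_p$ for both arcs at $p$. Let $\Lambda$ be the product of all $w_p$ and all $\tau(t)$,
and multiply $p$ by $\Lambda/w_p$. Now all arcs at a transition $t$ have the weight $a_t=\Lambda/\tau(t)$.

\emph{Closed walks.} A walk $t_0p_1t_1\cdots p_it_i$ of length $i$ defines a chain with constants $M(p_j)$ and
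weights $a_{t_j}$. A closed walk also defines a token-conserving marked ring, with one copy of a node for each visit.
If the system is live, so is this ring. Indeed, take a firing sequence in which every transition occurs infinitely
often, fire all copies of $t$ whenever $t$ fires, and use (F1). By (F3) and Lemma~\ref{lem:char}, the system is
therefore not live iff the following holds for some transition $t_0$, with $W=a_{t_0}$: the chain of some closed walk
from $t_0$, of length between $1$ and $n$ and with weights at most $W$, maps some $x\in W\Z$ to a value at most $x$.

Fix $t_0$ and delete all transitions of larger weight. Consider the pairs $(i,t)$ with $0\leq i\leq n$ for which a
walk of length $i$ leads from $t_0$ to $t$. For $x\in W\Z$, let $X_{i,t}$ be the least value at $x$ of the chains of
these walks. Then $X_{0,t_0}=x$, and by monotonicity
\begin{equation}\label{eq:bf}
X_{i,t}=\min\rd{X_{i-1,t'}+M(p)}{a_t},
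\end{equation}
where the minimum is over the pairs $(i-1,t')$ and the places $p$ from $t'$ to $t$. We must decide whether
$X_{i,t_0}\leq x$ for some $x$ and some $i\geq1$.

\emph{Candidates.} For a set $S$ of weights containing $W$, let $y_S$ be the result of rounding $x$ with the members
of $S$ in decreasing order. There are $D\leq2^{d-1}$ such sets. For each pair $(i,t)$ we compute a list of
\emph{candidates} $y_S+e$, with $\min S=a_t$ and $a_t\mid e$. The list does not depend on $x$, and for each $x$ one
of its members equals $X_{i,t}$. The list for $(0,t_0)$ consists of $y_{\{W\}}=x$.

Let $i\geq1$ and $a=a_t$. Trace the minima in~\eqref{eq:bf} backwards from $(i,t)$ until a pair $(j,t')$ with
$a_{t'}>a$ is met; if $a=W$, trace them back to $(j,t')=(0,t_0)$. Let $c$ be the least token sum of a walk of length
$i-j$ from $t'$ to $t$ in which all transitions after the first have weight at most $a$. This number can be computed
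by dynamic programming. Each rounding on such a walk subtracts a number in $[0,a)$, so
\[
X_{j,t'}+c-na<X_{i,t}\leq X_{j,t'}+c.
\]
Suppose that $X_{j,t'}$ equals its candidate $y_{S'}+e'$, and put $S=S'\cup\{a\}$. Since $0\leq y_{S'}-y_S<a$, the
number $e=X_{i,t}-y_S$ is a multiple of $a$ strictly between $e'+c-na$ and $e'+c+a$. There are at most $n+1$ such
multiples. We list $y_S+e$ for all of them, for each of the at most $n^2$ possible pairs $(j,t')$ and each of its
candidates. If $a$ is the $r$-th largest weight, the list has at most $(n+1)^{3r}$ members, by induction on $r$.

\emph{Enumeration.} Consider all inequalities $\xi\leq\xi'+c$, where $\xi$ and $\xi'$ are candidates and $c$ is $0$
or some $M(p)$. There are $H=n^{O(d)}$ of them. By~\eqref{eq:bf}, $X_{i,t}$ is the largest of its candidates that is
at most every relevant $X_{i-1,t'}+M(p)$. By induction on $i$, the truth values of the $H$ inequalities determine
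which candidates equal $X_{i,t}$. Hence they determine whether $X_{i,t_0}\leq x$. It suffices to
evaluate~\eqref{eq:bf} for one $x$ per pattern of truth values.

The inequalities are linear in the integer point $(y_S)_S$. After adding $1/2$ to their right-hand sides, distinct
patterns belong to distinct open cells of an arrangement of at most $H$ hyperplanes in $\mathbb R^D$. So there are at
most $(H+1)^D$ patterns. The points $(y_S)_S$ that arise from some $x$ are exactly the solutions of
\[
y_S\in(\min S)\Z\quad\text{for all }S,\qquad 0\leq y_{S\setminus\{\min S\}}-y_S<\min S\quad\text{for }S\neq\{W\}.
\]
Whether a partial pattern occurs is thus an integer program in $D$ unknowns. Fix the truth values one by one,
discarding partial patterns that do not occur. This finds an $x$ for every pattern with $O((H+1)^{D+1})$ integer
programs, which gives the stated time.
\end{proof}

\section{The lower bounds}\label{sec:lower}

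We first show how a chain evaluates a formula whose leaves are tests on $x$. We then provide independent tests in two
ways: from an arbitrary set of weights, and from very few weights.

\paragraph{Probes.}
A chain $g$ is a \emph{$Q$-probe} for $C\subseteq\Z$ if $0\leq g(x)-x<Q$ for $x\in C$ and $-Q\leq g(x)-x<0$ for
$x\notin C$. It is then also a $Q'$-probe for every $Q'\geq Q$. Put $C/Q=\{z:Qz\in C\}$ and, for $K\geq1$,
\[
U^K_C(z)=\rd zK+K\,[\rd zK\in C].
\]
Thus $U^1_C(z)=z+[z\in C]$. Note that $U^K_C(z)>z$ holds for all $z$ iff $K\Z\subseteq C$.

\begin{lemma}[probes]\label{lem:probe}\leavevmode
\begin{enumerate}
\item For $-1\leq v<a$, the set $\{x:(x-r)\bmod a\leq v\}$ has an $a$-probe of length $1$ with weight $a$.
\item If $g$ is a $Q$-probe for $C$, then $x\mapsto\rd{g(x)+Q}Q$ realises $U^1_{C/Q}$ at scale $Q$.
\item If $g$ realises $U^K_{C/Q}$ at scale $Q$, then $x\mapsto g(\rd xQ)-1$ is a $KQ$-probe for
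$\{x:\rd x{KQ}\in C\}$.
\item If $a\leq Q$ and $\mu=a/\gcd(a,Q)$, then both maps $z\mapsto z\pm[z\equiv r\pmod\mu]$ are realised at scale
$Q$ by chains with the sequence of weights $a,Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $g(x)=\rd{x-r}a+r+v$ we have $g(x)-x=v-((x-r)\bmod a)$.

(b) The number $g(Qz)+Q$ lies in $[Qz+Q,Qz+2Q)$ if $Qz\in C$, and in $[Qz,Qz+Q)$ otherwise.

(c) With $y=\rd x{KQ}$, the value is $y+KQ-1$ if $y\in C$, and $y-1$ otherwise.

(d) We have $Qz\equiv Qr\pmod a$ iff $z\equiv r\pmod\mu$. For the plus sign, apply (a) and (b) to the class of $Qr$
modulo $a$. For the minus sign, apply them to its complement and then subtract $Q$.
\end{proof}

\paragraph{Programs.}
Fix $K\geq4$, and let $J$ be the largest even number with $J\leq K-2$. We call $b=\rd zK$ the \emph{base} of $z$ and
$z\bmod K$ its \emph{state}. A \emph{program} is a composition of translations, of \emph{calls} $U^1_C$ to sets $C$,
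and of \emph{moves} $z\mapsto z\pm[z\equiv i\pmod K]$, up or down at a state $i$. We use two abbreviations.
\begin{itemize}[leftmargin=1.4em]
\item The \emph{slide from $i$ to $j$} consists of the moves up at $i,i+1,\dots,j-1$ if $i\leq j$, and of the moves
down at $i,i-1,\dots,j+1$ otherwise. It sends all states between $i$ and $j$ to $j$ and fixes the others. We allow
$j=K$, which stands for the number $b+K$. The slide from $K-1$ to $0$ maps $z$ to its base.
\item For even $i$ with $0\leq i<J$, the program $\step(i,C)$ first applies $z\mapsto z+[z-i\in C]$, which is a call
between two translations. It then moves up at $i+1$, and then down at each of $1,3,\dots,J+1$.
\end{itemize}
On the even states up to $J$, the program $\step(i,C)$ keeps the base. It sends $i$ to $i+2[b\in C]$, and it fixes
every other such state, because an increase by $1$ is undone by the final moves.

\begin{lemma}[evaluating a formula]\label{lem:formula}
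Let $C\subseteq\Z$ be given by an expression of depth at most $D$ in binary $\cap$ and $\cup$, with sets at the
leaves, and let $K\geq2D+4$. Then $U^K_C$ is computed by a program that uses, for each leaf, one call to its set and
$O(K)$ further operations.
\end{lemma}

\idea The base holds the input, and the state records the progress of the evaluation. Each level of nested
intersections needs one more even state.

\begin{proof}
Let $E$ be a subexpression of depth $D'$, and let $0\leq i<j\leq J$ be even with $j-i\geq2D'+2$. We define a program
$P(E,i,j)$ that acts as follows on the even states in $[0,i]\cup[j,J]$. It keeps the base $b$, sends $i$ to $j$ if
$b\in E$, and changes nothing in all other cases.

For a leaf, use $\step(i,E)$ and then the slide from $i+2$ to $j$. For $E_1\cup E_2$, use $P(E_1,i,j)$ and then
$P(E_2,i,j)$. For $E_1\cap E_2$, where $j-i\geq4$, use in this order
\[
P(E_1,i,j-2),\quad\text{slide from $j-2$ to $i+2$},\quad P(E_2,i+2,j),\quad\text{slide from $i+2$ to $i$}.
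\]
All four parts fix the even states below $i$ and those in $[j,J]$. The first two parts take $i$ to $i+2$ if
$b\in E_1$, and fix it otherwise. The third fixes $i$, and takes $i+2$ to $j$ if $b\in E_2$. The fourth returns a
remaining $i+2$ to $i$.

The required program is the slide from $K-1$ to $0$, followed by $P(C,0,J)$ and the slide from $J$ to $K$.
\end{proof}

\begin{proposition}[every set of weights]\label{prop:any}
Let $A$ be a finite set of positive integers, $W=\max A$ and $L=\lcm(A)$. Every formula $\varphi$ of size $s$ with
$k\leq\log_2L$ variables can be encoded, in time polynomial in $s$ and $W$, by a token-conserving ring with weights
in $A$.
\end{proposition}

\idea The largest prime power in $L/W$ holds the state. All other prime powers together hold the assignment.

\begin{proof}
Let $c\geq2$ be a constant fixed below. If $L\leq(sW)^c$, decide $\varphi$ by exhaustive search, and output a
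one-place ring of weight $W$ with $0$ or $W$ tokens. So assume $L>(sW)^c$. Replace $\varphi$ by the disjunction of
its restrictions under all assignments to its first $\min(k,\lceil2\log_2W\rceil)$ variables. The new formula is
satisfiable iff the old one is. It has size at most $2sW^2$, and its number $k'$ of variables satisfies
$2^{k'}\leq L/W^2$.

\emph{The available tests.} Write $L/W=Kq_1\cdots q_v$ as a product of powers of distinct primes, where $K$ is the
largest factor. The number $L/W$ is the least common multiple of the numbers $\mu=a/\gcd(a,W)$ with $a\in A$. So each
factor $q\in\{K,q_1,\dots,q_v\}$ divides one such $\mu$; in particular $q\leq W$. The map
$z\mapsto z\pm[z\equiv r\pmod q]$ is the composition of the maps $z\mapsto z\pm[z\equiv r'\pmod\mu]$ over all
$r'\in[0,\mu)$ with $r'\equiv r\pmod q$, because a number that has been moved no longer lies in the class of $r$
modulo $q$. By Lemma~\ref{lem:probe}(d), all moves modulo $K$, and all calls to residue classes modulo the $q_i$, are
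thus realised at scale $W$ by chains over $A$ of length at most $2W$.

\emph{The assignment.} Put
\[
\nu(z)=\sum_{i=1}^v(z\bmod q_i)\,q_1\cdots q_{i-1}.
\]
By the Chinese remainder theorem, $\nu$ takes on $K\Z$ every value in $[0,q_1\cdots q_v)$. Since
$q_1\cdots q_v\geq L/W^2\geq2^{k'}$, the lowest $k'$ bits of $\nu(z)$, for $z\in K\Z$, run through all assignments.
Let $C$ be the set of all $z$ for which these bits falsify $\varphi$. Then $K\Z\subseteq C$ iff $\varphi$ is
unsatisfiable.

There are at most $W$ summands in $\nu$, each with $O(W)$ bits. A bit of the $i$-th summand takes a given value on a
union of at most $W$ classes modulo $q_i$. (A call to the empty set is the identity.) Balance $\varphi$, substitute
the formulas for the bits of the sum, and push negations to the leaves. This gives an expression for $C$ in residue
classes, of depth $D\leq c_0\log_2(sW)$, where $c_0$ does not depend on $c$.

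Finally, $L/W$ divides $L_K\leq4^K$, so $K\geq\frac{c-1}2\log_2(sW)$. For $c=4c_0+9$ this gives $K\geq2D+4$.
Lemma~\ref{lem:formula} yields a chain over $A$ of polynomial length that realises $U^K_C$ at scale $W$, and
Lemma~\ref{lem:ring} yields the ring.
\end{proof}

\paragraph{Many tests from few weights.}
Rounding along different decreasing sequences of weights can give independent results. For example, the parities of
\[
x,\qquad\rd x3,\qquad\rd x7,\qquad\rd{\rd x7}3
\]
take all $16$ combinations of values. With the further weight $43$ one obtains eight independent parities, and so on.
This doubling accounts for the factor $2^d$. To gain the factor $d$ as well, we store many digits at the end of each
sequence and remove one of them at each rounding. The next lemma performs the removal. It is essential that it uses
the probe for $C$ only once.

\begin{lemma}[selection]\label{lem:select}
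Let $q\geq1$ and $K=4q+2$, and let $Q\geq K$ be coprime to $K$. Suppose that the level sets of
$e\colon\Z\to\{0,\dots,q-1\}$ have $Q$-probes of length at most $\alpha$, and that $C$ has a $Q$-probe of length
$\beta$. Put $\sigma(x)=y+4Q\,e(y)$, where $y=\rd x{KQ}$. Then $\sigma^{-1}(C)$ has a $KQ$-probe of length
$\beta+O(K^2\alpha+K^3)$, whose only additional weights are $K$ and $Q$.
\end{lemma}
\begin{proof}
Here $J=4q$. Put $E_v=e^{-1}(v)/Q$. For an input with base $b$, let $e_0=e(Qb)$ and $\eta=[Q(b+4e_0)\in C]$. Run the
following program.
\begin{enumerate}[label=\arabic*.]
\item Slide from $K-1$ to $0$. For $i=0,2,\dots,J-2$ in turn, apply $\step(i,E_v)$ for all $v$ with $4v>i$. The state
is now $4e_0$.
\item Call $C/Q$, and move up at all odd states below $J$. The state is now $4e_0+2\eta\leq J-2$.
\item For $i=0,2,\dots,J-2$ in turn, apply $\step(i,E_v)$ for all $v$ with $4v<i$. The state is now $4e_0$ if
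$\eta=0$, and $J$ if $\eta=1$.
\item Slide from $J-2$ to $0$, and then from $J$ to $K$. The result is $b+K\eta$.
\end{enumerate}
The program has one call to $C/Q$, $O(K^2)$ other calls and $O(K^3)$ moves. Realise it at scale $Q$ by
Lemma~\ref{lem:probe}(b) and (d). Then apply Lemma~\ref{lem:probe}(c) to the set $\{y:y+4Q\,e(y)\in C\}$.
\end{proof}

\begin{construction}[the digits $\delta_{S,i}$]\label{con:digits}
Let $h\geq1$, let $q\geq3$ be odd, and put $K=4q+2$ and $B=P_0=q^{h+1}$. For $j=1,\dots,h$, let $\Delta_j$ be the
integer in $[KP_{j-1},2KP_{j-1})$ with
\begin{equation}\label{eq:delta}
\Delta_j\equiv0\pmod{KQ_1\cdots Q_{j-1}},\qquad4\Delta_j\equiv-q^j\pmod B,
\end{equation}
and put $Q_j=\Delta_j+1$ and $P_j=P_{j-1}Q_j$. We have $\gcd(K,q)=1$, and~\eqref{eq:delta} makes $Q_j$ congruent to
$1$ modulo each of $q,K,Q_1,\dots,Q_{j-1}$. So, inductively, the moduli in~\eqref{eq:delta} are coprime, $\Delta_j$
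exists, and $\gcd(Q_j,KP_{j-1})=1$. From $2KP_j\leq(2KP_{j-1})^2$ we get
\begin{equation}\label{eq:size}
KP_h\leq(2KB)^{2^h}.
\end{equation}

Let $\rho_j(x)=\rd x{KQ_j}$ and $\lambda_\emptyset(x)=x\bmod B$. For a non-empty set $S\subseteq\{1,\dots,h\}$, with
$j=\max S$ and $S'=S\setminus\{j\}$, define recursively
\begin{align*}
\lambda_S&=\lambda_{S'}\circ\rho_j,&
e_S(y)&=\min\bigl(q-1,\lfloor\lambda_{S'}(y)/q^j\rfloor\bigr),\\
\delta_{S,j}&=e_S\circ\rho_j,&
\sigma_S(x)&=\rho_j(x)+4Q_j\,e_S(\rho_j(x)),\\
\delta_{S,i}&=\delta_{S',i}\circ\sigma_S\quad(i\in S').
\end{align*}
There are $h2^{h-1}$ pairs $(S,i)$ with $i\in S$, and each $\delta_{S,i}$ maps $\Z$ to $\{0,\dots,q-1\}$.
\end{construction}

\begin{lemma}[key lemma]\label{lem:key}\leavevmode
\begin{enumerate}
\item For every family $(v_S)_{S\subseteq\{1,\dots,h\}}$ of integers in $[0,B)$, some $x\in K\Z$ satisfies
$\lambda_S(x)=v_S$ for all $S$.
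\item If $\lambda_S(x)=\sum_{i\in S}w_iq^i$ with $0\leq w_i<q$, then $\delta_{S,i}(x)=w_i$ for all $i\in S$.
\item The level sets of $\delta_{S,i}$ have $KQ_{\max S}$-probes of length $O(h^2K^5)$ with weights among
$B,K,Q_1,\dots,Q_h$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We prove the statement for the subsets of $\{1,\dots,j\}$ by induction on $j$. For these sets, $\lambda_S$ has
period $KP_j$. The case $j=0$ holds because $\gcd(K,B)=1$. For $j\geq1$, choose $y'$ and $y''$ with
$\lambda_S(Ky')=v_S$ and $\lambda_S(Ky'')=v_{S\cup\{j\}}$ for all $S\subseteq\{1,\dots,j-1\}$. Let $y$ be a multiple
of $Q_j$ with $y\equiv y''\pmod{P_{j-1}}$. Put $r=(y'-y'')\bmod P_{j-1}$, so that $r<Q_j$, and $x=K(y+r)$. Then
$x\equiv Ky'$ and $\rho_j(x)=Ky\equiv Ky''$ modulo $KP_{j-1}$, as required.

(b) Use induction on $|S|$, with $j$ and $S'$ as above. Let $y=\rho_j(x)$. Then $\lambda_{S'}(y)=\lambda_S(x)$, so
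$\delta_{S,j}(x)=e_S(y)=w_j$, and
\[
\sigma_S(x)=y+4w_j+4w_j\Delta_j.
\]
Suppose that $S'\neq\emptyset$. By~\eqref{eq:delta}, adding $4w_j\Delta_j$ commutes with all $\rho_i$ for $i<j$. Also
$\rho_i(y+4w_j)=\rho_i(y)$, because $K\mid y$ and $4w_j<K$. Hence
\[
\lambda_{S'}(\sigma_S(x))\equiv\lambda_{S'}(y)+4w_j\Delta_j\equiv\sum_{i\in S'}w_iq^i\pmod B.
\]
Both ends lie in $[0,B)$, so they are equal. Now apply the induction hypothesis to $S'$ and $\sigma_S(x)$.

(c) Since $Q_j>KP_{j-1}$, every $B$-probe, and every $KQ_i$-probe with $i<j$, is a $Q_j$-probe. Let $I$ be an
interval. The set $\lambda_\emptyset^{-1}(I)$ has a $B$-probe by Lemma~\ref{lem:probe}(a). Apply
Lemma~\ref{lem:select} with $e=0$ and $Q=Q_i$, for the members $i$ of $S$ in increasing order. (The level sets $\Z$
and $\emptyset$ have the probes $x\mapsto x$ and $x\mapsto x-1$.) This gives a $KQ_{\max S}$-probe of length
$O(hK^3)$ for $\lambda_S^{-1}(I)$.

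The level sets of $\delta_{S,j}$ have the form $\lambda_S^{-1}(I)$, and those of $e_S$ have the form
$\lambda_{S'}^{-1}(I)$. For $i\in S'$, apply Lemma~\ref{lem:select} with $Q=Q_j$ and $e=e_S$ to a level set of
$\delta_{S',i}$. Each of these at most $h$ recursive steps adds $O(hK^5)$ to the length.
\end{proof}

\begin{proposition}[encoding with few weights]\label{prop:few}
There is a constant $c_1$ with the following property. Let $h\geq1$, $\kappa=h2^{h-1}$ and $1\leq r\leq s$. Every
formula $\varphi$ of size $s$ with $k\leq r\kappa\lceil\log_2s\rceil$ variables can be encoded, in time polynomial in
$s$ and $2^h$, by a token-conserving ring with at most $h+r+3$ distinct weights, all at most $s^{c_1\kappa}$.
\end{proposition}
\begin{proof}
\emph{The weights.} Let $\ell=\lceil\log_2s\rceil$, and use Construction~\ref{con:digits} with $q=2^\ell+1$. Take the
first $r+1$ primes that do not divide $KP_h$. They are bounded by a polynomial in $r+\log(KP_h)$. For $u=1,\dots,r$,
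let $R_u$ be the least power of the $u$-th of them with $R_u\geq KP_h$. Let $Q$ be the least power of the last one
that is at least every $R_u$. The weights will be $B,K,Q_1,\dots,Q_h,R_1,\dots,R_r,Q$. The largest is $Q$, and
$Q=s^{O(\kappa)}$ by~\eqref{eq:size}.

\emph{The assignment.} We claim that the $r\kappa$ digits $\delta_{S,i}(\rd x{R_u})$ take every combination of values
as $x$ ranges over $KQ\Z$. For each $u$, Lemma~\ref{lem:key}(a) and (b) give a number $x_u$ such that all numbers
congruent to $x_u$ modulo $KP_h$ have the digits desired for $u$. By the Chinese remainder theorem, there is a
multiple $x$ of $KP_hQ$ with $x\bmod R_u=(-x_u)\bmod KP_h$ for all $u$. Then $\rd x{R_u}\equiv x_u\pmod{KP_h}$, which
proves the claim.

Assign to each variable its own position among the lowest $\ell$ bits of these digits. Then every $x$ determines an
assignment, and every assignment is determined by some $x\in KQ\Z$. Let $C$ be the set of all $x$ whose assignment
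falsifies $\varphi$. Thus $K\Z\subseteq C/Q$ iff $\varphi$ is unsatisfiable.

\emph{The ring.} Each literal holds on a union of at most $q$ level sets of one digit. So $C$ has an expression in
such level sets with at most $sq$ leaves and depth $D\leq s+\ell$. In particular $2D+4\leq4s+4\leq K$. By
Lemma~\ref{lem:key}(c), the level sets of $\delta_{S,i}$ have $R_u$-probes. Apply Lemma~\ref{lem:probe}(b) at scale
$R_u$, and then the case $K=1$ of Lemma~\ref{lem:probe}(c). This gives $R_u$-probes, and hence $Q$-probes, for the
level sets of $x\mapsto\delta_{S,i}(\rd x{R_u})$. Since $\gcd(K,Q)=1$, Lemma~\ref{lem:probe}(b) and (d) realise at
scale $Q$ the program for $U^K_{C/Q}$ from Lemma~\ref{lem:formula}. Lemma~\ref{lem:ring} gives the ring. It has
$(sh)^{O(1)}$ places, all numbers have $O(\kappa\log s)$ bits, and each step above takes time polynomial in these
quantities.
\end{proof}

\begin{theorem}[main result]\label{thm:main}
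A formula with $k\geq7$ variables can be encoded in polynomial time by a token-conserving ring with any one of the
following properties.
\begin{enumerate}
\item All weights are at most $(\ln2+o(1))k$.
\item There are at most $\lceil\log_2k\rceil+4$ distinct weights.
\item For a given $W\geq k$, there are $O(k/\log W+\log k)$ distinct weights, all at most $W$.
\end{enumerate}
In particular, \pb{} is \coNP-complete for token-conserving rings with $n$ places and at most $\log_2n$ distinct
weights.
\end{theorem}
\begin{proof}
(a) Apply Proposition~\ref{prop:any} to $A=\{1,\dots,W\}$, where $W$ is least with $L_W\geq2^k$.

(b) Apply Proposition~\ref{prop:few} with $h=\lceil\log_2k\rceil$ and $r=1$.

(c) Let $s$ be the size of the formula, and suppose first that $W\leq s^{c_1}$. For each prime up to $W$, consider
its largest power not exceeding $W$. These numbers exceed $\sqrt W$, and their product is $L_W\geq2^k$. Apply
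Proposition~\ref{prop:any} to $\lceil2k/\log_2W\rceil$ of them, or to all of them if there are fewer.

If $W>s^{c_1}$, take the largest $h\leq\lceil\log_2k\rceil$ for which $\kappa=h2^{h-1}$ satisfies
$s^{c_1\kappa}\leq W$. Apply Proposition~\ref{prop:few} with $r=\lceil k/(\kappa\lceil\log_2s\rceil)\rceil$. If
$h=\lceil\log_2k\rceil$, then $r=1$. Otherwise $W<s^{4c_1\kappa}$, because $(h+1)2^h\leq4\kappa$, and so
$r\leq4c_1k/\log_2W+1$.

For the last statement, lengthen the ring from (b) to at least $32k$ places by repeating its last weight with empty
places. This does not change the map computed by its chain. Membership in \coNP{} is (F2).
\end{proof}

\begin{corollary}[optimal running times]\label{cor:opt}
Consider liveness of token-conserving rings with largest weight $W$, least common multiple $L$ of the weights, and at
most $d$ distinct weights.
\begin{enumerate}
\item For each $\gamma>0$, it is decidable in time $L^\gamma\qp(m+W)$ iff satisfiability of formulas is decidable in
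time $2^{\gamma k}\qp(s)$.
\item Under \textup{(H)}, for no $\varepsilon>0$ is it decidable in time $L^{1-\varepsilon}(m+W)^{O(1)}$ or in time
$e^{(1-\varepsilon)W}m^{O(1)}$.
\item Under \textup{(H)}, there is $\alpha>0$ such that, for each sufficiently large fixed $d$, it is not decidable
in time $O(m^{\alpha d2^d})$.
\end{enumerate}
\end{corollary}
\begin{proof}
In the proof of Theorem~\ref{thm:main}(a), we have $W=(\ln2+o(1))k$ and $L\leq L_W\leq WL_{W-1}<W2^k$. This gives (b)
and the forward implication in (a). The other implication follows from Proposition~\ref{prop:period}(b).

For (c), let $d\geq5$, $h=d-4$ and $\kappa=h2^{h-1}$, so that $d2^d\leq160\kappa$. Pad a given formula to size
$s'=\max(s,2^{\lceil k/\kappa\rceil})$, and apply Proposition~\ref{prop:few} with $r=1$. For fixed $d$, this takes
time $O((s')^{c})$ with an absolute constant $c$. Let $\alpha=1/(320c)$, and let $d$ be so large that $\kappa\geq2c$.
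An algorithm as in (c) would decide the formula in time $O((s')^{\kappa/2})\leq2^{k/2}s^{O(1)}$.
\end{proof}

\begin{remark}[the bounds on the weights are tight]\label{rem:opt}
We always have $L\leq\min(L_W,W^d)$. So a polynomial-time encoding with $W\leq(1-\varepsilon)k\ln2$, or with
$d\leq(1-\varepsilon)k/\log_2W$, would contradict (H), by Proposition~\ref{prop:period}(a). An encoding with
$d\leq(1-\varepsilon)\log_2k$ would decide formulas of polynomial size in time $2^{k^{1-\varepsilon+o(1)}}$, by
Theorem~\ref{thm:algo}. The same theorem decides token-conserving rings with $o(\log n)$ distinct weights in time
$2^{m^{o(1)}}$. Such a class is therefore not \coNP-hard, unless every problem in \NP{} can be solved in that time.
\end{remark}

\section{Almost token-conserving rings}\label{sec:almost}

Call a ring \emph{$\theta$-conserving} if no firing sequence, from any marking, increases or decreases the total
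number of tokens by a factor greater than $\theta$.

\begin{theorem}\label{thm:almost}
Fix $w\geq6$ and put $\theta=\bigl(\frac{w+1}{w-1}\bigr)^3$. Then \pb{} is \coNP-complete for $\theta$-conserving
rings with all arc weights in $\{w-1,w,w+1\}$ and at most $w+1$ initial tokens on each place.
\end{theorem}

\idea Multiplying by $(w\pm1)/w$ and rounding exposes a new digit modulo $w$. By choosing the signs, we can do this
many times while the scale stays almost constant.

\begin{proof}
Membership is (F2). For hardness, let $\varphi$ be a 3-CNF formula with variables numbered $1,\dots,k$.

\emph{Scales.} Put $\pi_0=1$ and $\pi_j=\pi_{j-1}(1+\epsilon_j/w)$, where $\epsilon_j=1$ if $\pi_{j-1}\leq1$ and
$\epsilon_j=-1$ otherwise. Then $|\pi_j-1|\leq1/w$. For $0\leq j\leq k$, define the integers
$Z_j=(w^2-1)^{k+1}/\pi_j$ and $Z'_j=Z_jw/(w+1)$. By Lemma~\ref{lem:probe}(d), the moves modulo $w$ are realised at
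scale $Z_j$ with the weights $Z_j',Z_j$. For $j\geq1$, let
\[
F_j(z)=z+\epsilon_j\lfloor z/w\rfloor,\qquad G_j(y)=\max\{z:F_j(z)\leq y\}.
\]
Each of these non-decreasing maps is a single rounding from one scale to the other. Namely, with $c_j=0$ if
$\epsilon_j=1$ and $c_j=Z_j-1$ otherwise,
\[
Z_jF_j(z)=\rd{Z_{j-1}z+c_j}{Z_j},\qquad Z_{j-1}G_j(y)=\rd{Z_jy+Z_j-1-c_j}{Z_{j-1}}.
\]
Put $F^j=F_j\circ\dots\circ F_1$ and $G^j=G_1\circ\dots\circ G_j$, so that $G^j(y)=\max\{z:F^j(z)\leq y\}$. The map
$T_{j,r}=G^j\circ U^1_{r+w\Z}\circ F^j$ is realised at scale $Z_0$, and $T_{j,r}(z)\geq z$ for all $z$.

\emph{Digits.} For $b\in w\Z$ and $1\leq j\leq k$, let $r_j(b)=F^j(b)\bmod w$. Adding $w^j$ to $b$ adds
$w^{j-i}(w+\epsilon_1)\cdots(w+\epsilon_i)$ to $F^i(b)$, for each $i\leq j$. So it keeps $r_1,\dots,r_{j-1}$ and
changes $r_j$ by $\pm1$ modulo $w$. Hence every digit sequence $(r_1,\dots,r_k)$ occurs.

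Suppose that $r_1(b),\dots,r_{j-1}(b)\in\{0,1\}$. As $w\geq6$, we then have $F^j(b+i)=F^j(b)+i$ for $0\leq i\leq4$.
Thus $G^j(F^j(b)+i)=b+i$ for $0\leq i\leq3$, and
\begin{equation}\label{eq:test}
T_{j,r}(b+i)=b+i+[r_j(b)+i\equiv r\pmod w]\qquad(0\leq i\leq2).
\end{equation}

\emph{Clauses.} For a triple $\tau=((j_0,v_0),(j_1,v_1),(j_2,v_2))$ of indices and digits, put
\[
H_\tau(z)=\rd{T_{j_2,v_2+2}(T_{j_1,v_1+1}(T_{j_0,v_0}(z)))+w-3}{w}.
\]
The final rounding is a slide modulo $w$, so $H_\tau$ is realised at scale $Z_0$. For $b\in w\Z$, the value
$H_\tau(b)$ lies in $w\Z$ and is at least $b$. If all digits of $b$ with index below $\max_ij_i$ are $0$ or $1$,
then~\eqref{eq:test} shows that $H_\tau(b)>b$ iff $r_{j_i}(b)=v_i$ for $i=0,1,2$.

Use one triple for each clause, describing the values that falsify it. Use also the triples $((j,v),(j,v),(j,v))$ for
$1\leq j\leq k$ and $2\leq v<w$. Let $H$ be the map $z\mapsto\rd zw$ followed by all these $H_\tau$. With $b=\rd zw$,
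we have $H(z)>z$ iff $H_\tau(b)>b$ for some $\tau$. If $b$ has a digit greater than $1$, this holds for the triple
belonging to the first such digit. Otherwise it holds iff the digits of $b$ falsify a clause. So $H(z)>z$ for all $z$
iff $\varphi$ is unsatisfiable. All weights are at most $2Z_0$, and Lemma~\ref{lem:ring} gives a token-conserving
ring that encodes $\varphi$.

\emph{Rescaling the places.} Two cyclically consecutive weights $a_{i-1},a_i$ of this ring are equal, or form a pair
$\{Z_{j-1},Z_j\}$ or $\{Z_j,Z_j'\}$. So there is a rational $g_i>0$ such that $a_{i-1}/g_i$ and $a_i/g_i$ lie in
$\{w-1,w,w+1\}$. Give the place $p_i$ these two arc weights and $\lfloor M(p_i)/g_i\rfloor\leq w+1$ tokens. The
firing sequences stay the same, since the discarded fraction of a token cannot affect a comparison with an integer.
In the new ring, every transition preserves $\sum_ig_iM(p_i)$. Any two of the $a_i$ differ by a factor at most
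$\bigl(\frac{w+1}{w-1}\bigr)^2$, so any two of the $g_i$ differ by a factor at most $\theta$. Hence the new ring is
$\theta$-conserving.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Two quantities govern liveness of token-conserving rings. A set $A$ of small weights is worth $\log_2\lcm(A)$ Boolean
variables, and $d$ weights of unrestricted size are worth $\Theta(d2^d\log n)$ variables. Two gaps remain. The
constant factor in the exponent $\Theta(d2^d)$ is not determined. Also, the reduction from rings to formulas in
Proposition~\ref{prop:period}(b) takes quasi-polynomial time, whereas the opposite reduction takes polynomial time.
We do not know whether Corollary~\ref{cor:opt}(a) holds with polynomial factors on both sides.

\end{document}
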